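\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ca}{ca}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FS}{\mathcal{FS}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

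\begin{document}

\title{Measures of non-compactness of Lipschitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\widehat f:\F(M)\to\F(N)$ be the linearization of a Lipschitz map $f$ between complete pointed metric spaces. We prove that the measures of non-compactness and of weak non-compactness of $\widehat f$ are both equal to an explicit metric quantity $\kappa(f)$. If $\kappa(f)>0$, the identity of $\ell_1$ factors through $\widehat f$ with any constant larger than $3/\kappa(f)$, and $3$ is best possible. This turns the characterisations of compactness due to Abbar, Coine and Petitjean and to Lemay into sharp estimates. The proof rests on a quantitative compact reduction principle valid in every Lipschitz-free space. The same tools show that a Lipschitz-free space with the Schur property is always $3$-Schur, which answers a question of C\'uth and Kalenda.
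\end{abstract}

\maketitle

\section{Introduction}

Consider a metric space $(M,d)$ with a base point $0$. The real Lipschitz functions on $M$ which vanish at $0$ form a Banach space $\Lip_0(M)$, normed by the best Lipschitz constant $\Lip(\cdot)$. The evaluation functionals $\delta(x)$, $x\in M$, generate its canonical predual, the Lipschitz-free space $\F(M)$; see \cite{GK,Weaver}. Every Lipschitz map $\Phi$ from $M$ to a Banach space with $\Phi(0)=0$ can be written $\overline\Phi\circ\delta$ for a unique operator $\overline\Phi$, and $\|\overline\Phi\|=\Lip(\Phi)$. In particular, a base point-preserving Lipschitz map $f:M\to N$ induces the \emph{Lipschitz operator}
$$\widehat f:\F(M)\to\F(N),\qquad \widehat f(\delta(x))=\delta(f(x)),$$
whose adjoint is the composition operator $C_f:g\mapsto g\circ f$.

The compactness of $C_f$ was characterised for compact spaces by Kamowitz and Scheinberg \cite{KamSch}, and for bounded separable ones by Jim\'enez-Vargas and Villegas-Vallecillos \cite{JV}. The general case is due to Abbar, Coine and Petitjean.
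\smallskip

\noindent\textbf{Theorem (\cite[Theorems A and B]{ACP}).}
\textit{For complete $M$ and $N$, compactness and weak compactness of $\widehat f$ are both equivalent to the conjunction of the following conditions:
\begin{enumerate}
\item[$(P_1)$] $f$ sends bounded sets to totally bounded sets;
\item[$(P_2)$] $d(f(x),f(y))/d(x,y)\to0$ as $d(x,y)\to0$;
\item[$(P_3)$] if $x_n\ne y_n$ both go to infinity, then $(f(x_n),f(y_n))_n$ has an accumulation point or $\liminf_n d(f(x_n),f(y_n))/d(x_n,y_n)=0$.
\end{enumerate}}
\smallskip

The equivalence of compactness and weak compactness was extended to weighted Lipschitz operators in \cite{ACP2}. More recently, Lemay \cite{Lemay} showed that such an operator is compact if and only if it is strictly singular, if and only if it is strictly cosingular, if and only if it fixes no complemented copy of $\ell_1$. He also treated other operators which preserve finitely supported elements. These results are qualitative, and our purpose is to find the identities and the sharp inequalities behind them.

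For a bounded subset $A$ of a Banach space $X$, the Hausdorff measure of non-compactness and the De Blasi measure of weak non-compactness are
\begin{align*}
\chi(A)&=\inf\{c>0 \mid A\subset W+cB_X \text{ for some compact } W\},\\
\omega(A)&=\inf\{c>0 \mid A\subset W+cB_X \text{ for some weakly compact } W\}.
\end{align*}
The presence in $A$ of a complemented $\ell_1$-sequence is measured by
$$\ell(A)=\sup\{\|V\|^{-1} \mid V:X\to\ell_1 \text{ is an operator and } e_n\in V(A)\text{ for all }n\},$$
where $(e_n)_n$ is the canonical basis and $\sup\emptyset=0$. For an operator $T$ on a Banach space $Y$, we write $\chi(T)$, $\omega(T)$, $\ell(T)$ for the values of these quantities at $T(B_Y)$. Thus $1/\ell(T)$ is the infimum of $\|U\|\|V\|$ over all factorisations $VTU=I_{\ell_1}$. On the metric side, for $0\in E\subset N$ let
$$d_E(p,q)=\min\{d(p,q),\ d(p,E)+d(q,E)\}$$
be the pseudometric obtained by collapsing $E$ to a point, and put
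$$\kappa(f)=\inf_{\substack{0\in E\subset N\\ E\text{ finite}}}\ \sup_{x\ne y}\frac{d_E(f(x),f(y))}{d(x,y)}.$$

\begin{ThmA}
Let $f:M\to N$ be a base point-preserving Lipschitz map between complete pointed metric spaces. Then
$$\chi(\widehat f\,)=\omega(\widehat f\,)=\kappa(f)\qquad\text{and}\qquad \tfrac13\,\kappa(f)\le\ell(\widehat f\,)\le\kappa(f).$$
The constant $\frac13$ is optimal.
\end{ThmA}

The case $\kappa(f)=0$ contains the equivalences of \cite{ACP} and \cite{Lemay} for $\widehat f$, with a single metric condition in place of $(P_1)$--$(P_3)$. The equality $\chi(\widehat f\,)=\kappa(f)$ is elementary. The substance of the theorem lies in the lower bounds for $\omega$ and $\ell$, which come from a result on arbitrary bounded sets. For a bounded set $A\subset\F(M)$, let
$$\tau(A)=\inf_{\substack{0\in K\subset M\\ K\text{ compact}}}\ \sup_{\gamma\in A}\dist(\gamma,\F(K)).$$
The compact reduction principle of Aliaga, No\^us, Petitjean and Proch\'azka \cite[Theorem 2.3]{ANPP} gives $\tau(A)=0$ when $A$ is weakly precompact; see also \cite{APQ} for $(V^*)$-sets. We obtain a quantitative version of it. As in \cite{ACP}, $\FS_k(M)$ denotes the set of elements of $\F(M)$ supported on at most $k$ points.

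\begin{ThmB}
Let $M$ be a complete pointed metric space and let $A\subset\F(M)$ be bounded.
\begin{enumerate}
\item We have $\tau(A)\le3\,\ell(A)$.
\item If $A\subset\FS_k(M)$ for some $k$, then $\omega(A)=\chi(A)\le3\,\ell(A)$.
\end{enumerate}
\end{ThmB}

Our last result concerns sequences. For a bounded sequence $(x_n)_n$ in $X$, put
$$\ca(x_n)=\inf_n\sup_{i,j\ge n}\|x_i-x_j\|,\qquad \ca_w(x_n)=\sup_{x^*\in B_{X^*}}\ca(x^*(x_n)).$$
Following Kalenda and Spurn\'y \cite{KS}, $X$ is \emph{$c$-Schur} if $\ca(x_n)\le c\ca_w(x_n)$ for all bounded sequences. A Schur space need not be $c$-Schur for any $c$ \cite{KS}.

A Lipschitz map $f:M\to N$ is \emph{curve-flat} if $f(\sigma(C))$ has zero Hausdorff $1$-measure for every compact $C\subset\R$ and every Lipschitz $\sigma:C\to M$. The space $M$ is \emph{purely $1$-unrectifiable} if its identity map is curve-flat. For complete $M$, the space $\F(M)$ has the Schur property exactly when $M$ is purely $1$-unrectifiable \cite[Theorem C]{AGPP}. More generally, $\widehat f$ is completely continuous exactly when $f$ is curve-flat \cite[Theorem 1.1]{FJLPPQ}. C\'uth and Kalenda proved that $\F(M)$ is $3$-Schur when $M$ is uniformly discrete. They asked whether this holds for every complete purely $1$-unrectifiable $M$ \cite[Question 1.2]{CK}, the proper and the $0$-hyperbolic cases being known. We show that it does.

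\begin{ThmC}
Let $M$ be a complete pointed metric space and let $(\gamma_n)_n$ be a bounded sequence in $\F(M)$.
\begin{enumerate}
\item If $f:M\to N$ is base point-preserving and curve-flat, then
$$\ca(\widehat f\gamma_n)\le3\Lip(f)\ca_w(\gamma_n).$$
In particular, $\F(M)$ is $3$-Schur whenever $M$ is purely $1$-unrectifiable.
\item If $(\gamma_n)_n\subset\FS_k(M)$ for some $k$, then $\ca(\gamma_n)\le3\ca_w(\gamma_n)$.
\end{enumerate}
\end{ThmC}

Assertion (2) quantifies the norm convergence in \cite[Theorem C]{ACP}, a result which goes back to Albiac and Kalton \cite[Theorem 5.2]{AK}. In Theorems B and C, the constant $3$ does not depend on $k$ and cannot be lowered (Example~\ref{ex:sharp}).
\medskip

\noindent\textbf{Notation and background.}
All metric spaces are complete and pointed. Scalars are real, except in Remark~\ref{rem:complex}. We write $B(x,r)$ for closed balls, $[E]_r=\{x \mid d(x,E)\le r\}$ and $\rad(E)=\sup_{x\in E}d(x,0)$. Real Lipschitz functions are extended with the same constant by McShane's theorem. Accordingly, for $0\in E\subset M$ we identify $\F(E)$ with the closed span of $\delta(E)$ in $\F(M)$, and the Hahn--Banach theorem gives
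\begin{equation}\label{eq:dist}
\dist(\gamma,\F(E))=\max\{\<g,\gamma\> \mid g\in B_{\Lip_0(M)},\ g=0\text{ on }E\}.
\end{equation}
Every compact subset of $\F(M)$ lies arbitrarily close to some $\F(E)$ with $E$ finite, and these spaces are finite dimensional. Hence, for bounded $A\subset\F(M)$,
\begin{equation}\label{eq:chi}
\chi(A)=\inf_{\substack{0\in E\subset M\\ E\text{ finite}}}\ \sup_{\gamma\in A}\dist(\gamma,\F(E)).
\end{equation}
In any Banach space $X$ we have
\begin{equation}\label{eq:easy}
\ell(A)\le\omega(A)\le\chi(A).
\end{equation}
Indeed, let $A\subset W+cB_X$ with $W$ weakly compact, and let $V$ be as in the definition of $\ell(A)$. By Schur's theorem $V(W)$ is norm compact in $\ell_1$, so that $1\le\liminf_n\dist(e_n,V(W))\le c\|V\|$.

The unit ball of $\F(M)$ is the closed convex hull of the \emph{molecules}
$$m_{x,y}=\frac{\delta(x)-\delta(y)}{d(x,y)},\qquad x\neq y.$$
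We call $d(x,y)$ the \emph{length} of $m_{x,y}$. Let $\gamma$ be finitely supported and put $S=\supp(\gamma)\cup\{0\}$. Working in the finite dimensional space $\F(S)$, we fix once and for all a finite representation
$$\gamma=\sum_ja_jm_{x_j,y_j},\qquad x_j,y_j\in S,\quad a_j\ge0,\quad \sum_ja_j=\|\gamma\|.$$
The $a_j$ are the \emph{weights} of the molecules. We attach to $\gamma$ the measure
$$\nu(E)=\sum_ja_j\big(\mathbf 1_E(x_j)+\mathbf 1_E(y_j)\big),$$
which is carried by $S$ and has mass $2\|\gamma\|$. If a vector-valued Lipschitz map $\Psi$ vanishes on a set $T\ni0$, then
\begin{equation}\label{eq:nu}
\|\overline\Psi(\gamma)\|\le\Lip(\Psi)\,\nu(S\setminus T).
\end{equation}
For an indexed family $(\gamma_i)_i$, the corresponding objects are denoted by $S_i$ and $\nu_i$.

\section{A metric formula for the non-compactness of Lipschitz operators}

In this section we derive Theorem A from Theorem B, whose proof is given in Section~\ref{sec:B}. As in \cite{CJ} and \cite{ACP}, the operator is tested on molecules only. The first lemma is the usual description of $\F(N)/\F(E)$, applied to two points.

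\begin{lemma}\label{lem:quot}
If $0\in E\subset N$ and $p,q\in N$, then $\dist(\delta(p)-\delta(q),\F(E))=d_E(p,q)$.
\end{lemma}

\begin{proof}
A $1$-Lipschitz function $g$ vanishing on $E$ satisfies $g(p)-g(q)\le d_E(p,q)$. Equality holds for $g=d_E(\cdot,q)-d(q,E)$, which is such a function. Apply \eqref{eq:dist}.
\end{proof}

\begin{lemma}\label{lem:op}
Let $T:\F(M)\to\F(N)$ be an operator and let $A=\{Tm_{x,y} \mid x\ne y\}$. If $A\subset\FS_k(N)$ for some $k$, then
$$\chi(A)=\chi(T)=\omega(T)\qquad\text{and}\qquad\tfrac13\chi(T)\le\ell(T)\le\chi(T).$$
\end{lemma}

\begin{proof}
The distance to a subspace is a continuous seminorm, so it has the same supremum on $A$ and on $T(B_{\F(M)})$. Thus $\chi(A)=\chi(T)$ by \eqref{eq:chi}. Theorem B(2) gives $\chi(A)=\omega(A)\le\omega(T)$ and $\chi(A)\le3\ell(A)\le3\ell(T)$. The remaining inequalities are contained in \eqref{eq:easy}.
\end{proof}

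\begin{ThmA}
Let $f:M\to N$ be a base point-preserving Lipschitz map between complete pointed metric spaces. Then
$$\chi(\widehat f\,)=\omega(\widehat f\,)=\kappa(f)\qquad\text{and}\qquad \tfrac13\,\kappa(f)\le\ell(\widehat f\,)\le\kappa(f).$$
The constant $\frac13$ is optimal.
\end{ThmA}

\begin{proof}
The set $A=\{\widehat fm_{x,y} \mid x\neq y\}$ is contained in $\FS_2(N)$. By \eqref{eq:chi} and Lemma~\ref{lem:quot}, we have $\chi(A)=\kappa(f)$. The estimates now follow from Lemma~\ref{lem:op}, and optimality is proved in Example~\ref{ex:sharp}.
\end{proof}

Lemma~\ref{lem:op} applies equally, with $k=2$, to any bounded weighted Lipschitz operator $\delta(x)\mapsto w(x)\delta(f(x))$. We also obtain a stable form of Lemay's theorem.

\begin{corollary}
Let $S:\F(M)\to\F(N)$ be an operator with $\|\widehat f-S\|<\kappa(f)/3$. Then the identity of $\ell_1$ factors through $S$. In particular, $\widehat f$ is at distance at least $\kappa(f)/3$ from the strictly singular operators and from the strictly cosingular operators.
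\end{corollary}

\begin{proof}
Choose $U,V$ with $V\widehat fU=I_{\ell_1}$ and $\|U\|\|V\|\|\widehat f-S\|<1$. Then $VSU$ is invertible.
\end{proof}

\begin{remark}\label{rem:complex}
The estimates of Theorem A remain valid for complex scalars. The complex unit ball is the closed absolutely convex hull of the molecules, so $\chi(\widehat f\,)\le\kappa(f)$. Taking real parts is a real-linear contraction of the complex free space onto the real one, so $\omega(\widehat f\,)\ge\kappa(f)$. Finally, if $V$ is a real operator from $\F(N)$ to $\ell_1$, the complex linearization of $V\circ\delta$ extends $V$ and has the same norm. Hence $\ell(\widehat f\,)\ge\kappa(f)/3$.
\end{remark}

It is known that the constant $3$ in Theorem C(1) is optimal, by means of a graph metric due to Kalenda \cite[Example 8.5]{Kalenda}. The following example is in the same spirit and covers all three theorems.

\begin{example}[The constant $3$ is optimal]\label{ex:sharp}
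Let $N=\{p_m \mid m\ge0\}\cup\{q_n \mid n\ge1\}$, with base point $p_0$. Join $p_m$ to $q_n$ when $m<n$, and use the graph distance. Two distinct $p$'s, or two distinct $q$'s, are at distance $2$, while $d(p_m,q_n)=3$ for $m\ge n$. Put $\gamma_n=\delta(p_n)-\delta(q_n)$. If $E\ni0$ is finite, then $d_E(p_n,q_n)=3$ for large $n$. On the other hand,
\begin{equation}\label{eq:ex}
\limsup_n|\<g,\gamma_n\>|\le\Lip(g)\qquad(g\in\Lip_0(N)).
\end{equation}
Indeed, if $g(p_n)\to a$ and $g(q_n)\to b$ along a common subsequence, then $|a-b|\le\Lip(g)$ because $d(p_m,q_n)=1$ for $m<n$.

The set $A=\{\gamma_n \mid n\ge1\}\subset\FS_2(N)$ satisfies $\tau(A)=\chi(A)=3$. Applying \eqref{eq:ex} to $g=V^*(1,1,\dots)$ shows that $\ell(A)\le1$. The sequence $\gamma_1,-\gamma_1,\gamma_2,-\gamma_2,\dots$ has $\ca=6$ and $\ca_w\le2$. So Theorems B and C are sharp.

Now let $M$ be the same set with the metric of the tree whose edges are $\{0,q_n\}$, of length $n$, and $\{q_n,p_n\}$, of length $3$. The identity $f:M\to N$ is $1$-Lipschitz, and the pairs $(p_n,q_n)$ show that $\kappa(f)=1$. The molecules of the edges form a basis of $\F(M)$ which is isometrically equivalent to the basis of $\ell_1$. For $g\in\Lip_0(N)$, the coordinates of $g\circ f$ are the numbers $g(q_n)/n$ and $\<g,\gamma_n\>/3$. By \eqref{eq:ex}, every coordinatewise null sequence $(z_i)_i\subset B_{\F(M)}$ therefore satisfies
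$$\limsup_i|\<g\circ f,z_i\>|\le\tfrac13\Lip(g).$$
Suppose that $V\widehat f\mu_j=e_j$ with $\mu_j\in B_{\F(M)}$. Take a coordinatewise convergent subsequence $(\mu_{j_i})_i$, and $\xi\in B_{\ell_\infty}$ with $\xi_{j_i}=(-1)^i$. With $z_i=\frac12(\mu_{j_{2i}}-\mu_{j_{2i+1}})$ and $g=V^*\xi$, we have $\<g\circ f,z_i\>=1$ for all $i$. Hence $\|V\|\ge3$, and $\ell(\widehat f\,)\le\frac13\kappa(f)$.
\end{example}

\begin{remark}
The essential norm $\|\widehat f\|_e$, that is, the distance to the compact operators, cannot be added to Theorem A, even up to a constant. The obstruction is the one found by Astala and Tylli \cite{AT} for general operators.

Suppose that $\|\widehat f\|_e\le C\kappa(f)$ for all Lipschitz maps $f$ into a given space $N$. For a finite set $E\ni0$ and $\ep\in(0,1)$, let $M=(N,\max\{d,d_E/\ep\})$ and let $f:M\to N$ be the identity. Then $\kappa(f)\le\ep$ and $\|(\widehat f\,)^{-1}\|\le1/\ep$. Choose a compact operator $S$ with $\|\widehat f-S\|\le(C+1)\ep$. The compact operator $Q=S(\widehat f\,)^{-1}$ on $\F(N)$ satisfies $\|I-Q\|\le C+1$, and $\|\delta(x)-Q\delta(x)\|\le(C+1)\ep\,d(x,0)$ for $x\in E$. Thus $\F(N)$ has the bounded compact approximation property. This fails if $N$ is a separable Banach space without the compact approximation property \cite{Sz}, because $N$ is isometric to a complemented subspace of $\F(N)$ \cite[Theorem 3.1]{GK}.
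\end{remark}

\section{Weak compactness of bounded sets in Lipschitz-free spaces}\label{sec:B}

The proof of Theorem B consists in gluing infinitely many Lipschitz functions after discarding a small part of each support. The first lemma is a splitting argument of concentration-compactness type. It says that, up to a small mass, the supports either approach a compact set or stay uniformly away from every finite set. The ultrafilter allows us to fix this compact set before any sequence is selected.

\begin{lemma}\label{lem:split}
Let $(\gamma_i)_{i\in I}$ be a bounded family of finitely supported elements of $\F(M)$, let $\U$ be an ultrafilter on $I$ and let $\ep>0$. There are a compact set $K\ni0$ and numbers $0<r<R$ such that, for every finite $F\ni0$ and every $s>0$, the set
$$Z(F,s)=\big([F]_r\setminus[K]_s\big)\cup\big(B(0,2\rad(F))\setminus B(0,R)\big)$$
satisfies $\lim_\U\nu_i(Z(F,s))<2\ep$.

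If all $\gamma_i$ belong to the same $\FS_k(M)$, we may also require that $K$ be finite and that $\{i \mid S_i\cap[F]_r\subset[K]_s\}\in\U$ for all such $F$ and $s$.

These conclusions remain true if $r$ is decreased.
\end{lemma}

\begin{proof}
The formula $\lambda(E)=\lim_\U\nu_i(E)$ defines a finite, finitely additive measure on all subsets of $M$. Since $t\mapsto\lambda(B(0,t))$ is bounded and non-decreasing, for $R$ large we have $\lambda(B(0,t)\setminus B(0,R))<\ep$ for all $t$. It remains to deal with $[F]_r\setminus[K]_s$.

Let $\varphi(t)=\sup\{\lambda([F]_t) \mid F\text{ finite}\}$, a non-decreasing function of $t>0$, and let $\varphi_0=\inf_{t>0}\varphi(t)$. Choose $r<R$ with $\varphi(r)<\varphi_0+\ep/2$. Then choose $r\ge r_1>r_2>\cdots$ tending to $0$, and finite sets $F_j\ni0$, such that the closed sets $C_j=[F_j]_{r_j}$ satisfy
$$\varphi_0-2^{-j-2}\ep<\lambda(C_j)\le\varphi(r_j)<\varphi_0+2^{-j-2}\ep.$$
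As $C_j\cup C_{j+1}\subset[F_j\cup F_{j+1}]_{r_j}$, we have
$$\lambda(C_{j+1}\setminus C_j)\le\varphi(r_j)-\lambda(C_j)<2^{-j-1}\ep.$$
Put $E_J=C_1\cap\dots\cap C_J$. Since $C_J\setminus E_J\subset\bigcup_{j<J}(C_{j+1}\setminus C_j)$, it follows that $\lambda(E_J)>\varphi_0-\ep/2$ for every $J$.

The set $K=\bigcap_jC_j$ contains $0$ and is closed and totally bounded, hence compact. Any sequence $(z_J)_J$ with $z_J\in E_J$ is totally bounded, so it has a cluster point, and this point lies in $K$. Consequently, given $s>0$, we have $E_J\subset[K]_s$ for some $J$. Since also $E_J\subset[F\cup F_J]_r$,
$$\lambda([F]_r\setminus[K]_s)\le\lambda([F\cup F_J]_r)-\lambda(E_J)\le\varphi(r)-\lambda(E_J)<\ep.$$

Suppose now that $\gamma_i\in\FS_k(M)$ for all $i$, and write $S_i=\{x_0(i),\dots,x_k(i)\}$, with repetitions allowed. Fix $l$. If for every $t>0$ some ball of radius $t$ contains $x_l(i)$ for a set of indices in $\U$, then $\lim_\U x_l(i)$ exists by completeness. Otherwise there is $t_l>0$ such that $\{i \mid x_l(i)\notin[F]_{t_l}\}\in\U$ for every finite $F$. Let $K$ consist of $0$ and of the limits which exist, and let $r$ be smaller than $R$ and than all the $t_l$. This gives the additional property, which implies $\lambda([F]_r\setminus[K]_s)=0$.
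\end{proof}

The constant $3$ comes from the next lemma. The idea of discarding the points which prevent a $3$-Lipschitz gluing is taken from the proof of \cite[Lemma 4.1]{CK}, which deals with real functions on bounded spaces with an integer-valued metric. Here we count the obstructions by showing that their distances decrease geometrically.

\begin{lemma}\label{lem:select}
Let $(\gamma_n)_n$ be a bounded sequence of finitely supported elements of $\F(M)$. Let $D_n\subset S_n$, and let $G_n$ be $1$-Lipschitz maps from $M$ to a Banach space with $G_n(0)=0$. Let $\ep>0$ and $0<r<R$. Assume that, for all $m$ and $x\in S_m$,
\begin{enumerate}[(a)]
\item $d(x,y)\ge r$ whenever $n>m$ and $y\in D_n$;
\item $d(y,0)\le R$ or $d(y,0)\ge2d(x,0)$, whenever $n>m$ and $y\in D_n$;
\item $\|G_n(x)-G_{n'}(x)\|\le\ep r/2$ whenever $n,n'>m$.
\end{enumerate}
Then there are an infinite set $\M\subset\N$ and sets $D_n'\subset D_n$, $n\in\M$, such that $\nu_n(D_n\setminus D'_n)<\ep$ and
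$$\|G_m(x)-G_n(y)\|\le(3+\ep)\,d(x,y)\qquad(m<n\text{ in }\M,\ x\in S_m,\ y\in D_n').$$
\end{lemma}

\begin{proof}
For $m<n$, say that $x\in S_m$ \emph{obstructs} $y\in D_n$ if $\|G_m(x)-G_n(y)\|>(3+\ep)d(x,y)$. In that case
$$3d(x,y)<d(x,0)+d(y,0)\le d(x,y)+2\min\{d(x,0),d(y,0)\},$$
so $d(x,y)<\min\{d(x,0),d(y,0)\}$. In particular $d(y,0)<2d(x,0)$, and (a) and (b) yield
\begin{equation}\label{eq:window}
r\le d(x,y)\le R.
\end{equation}
Suppose that $x'\in S_{m'}$ also obstructs $y$, where $m<m'<n$. By (a) and (c),
\begin{align*}
(3+\ep)d(x',y)&<\|G_{m'}(x')-G_{m'}(x)\|+\|G_{m'}(x)-G_n(x)\|+\|G_n(x)-G_n(y)\|\\
&\le d(x',x)+\ep r/2+d(x,y)\\
&\le d(x',y)+(2+\ep/2)\,d(x,y).
\end{align*}
Thus $d(x',y)\le q\,d(x,y)$, where $q=(2+\ep/2)/(2+\ep)<1$. Choose $J$ with $q^JR<r$, and let $B_{m,n}$ be the set of points of $D_n$ obstructed by some point of $S_m$. By \eqref{eq:window}, each $y\in D_n$ belongs to at most $J$ of the sets $B_{m,n}$. Hence
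$$\sum_{m<n}\nu_n(B_{m,n})\le2J\sup_j\|\gamma_j\|\qquad\text{for every }n.$$
Let $\beta_m$ be the limit of $\nu_n(B_{m,n})$ as $n$ runs along a fixed free ultrafilter. Then $\sum_m\beta_m<\infty$, so $\beta_m\to0$. We can therefore choose inductively $n_1<n_2<\cdots$ such that $\beta_{n_j}<2^{-j}\ep$ and $\nu_{n_j}(B_{n_i,n_j})<2^{-i}\ep$ for $i<j$. Take $\M=\{n_j \mid j\ge1\}$ and $D'_{n_j}=D_{n_j}\setminus\bigcup_{i<j}B_{n_i,n_j}$.
\end{proof}

We also need an instance of the fact that Lipschitz maps into complete $\R$-trees extend without loss. Here the tree is the union of the coordinate axes of $\ell_1$, and the extension is explicit.

\begin{lemma}\label{lem:ext}
Let $L\ge1$, let $T_n\subset M$ be non-empty finite sets and let $g_n\in B_{\Lip_0(M)}$. Assume that
$$|g_m(x)|+|g_n(y)|\le L\,d(x,y)\qquad(m\neq n,\ x\in T_m,\ y\in T_n).$$
Then there is an $L$-Lipschitz map $\Phi:M\to\ell_1$ with $\Phi(0)=0$ and $\Phi=g_ne_n$ on $T_n$ for every $n$. Moreover, the $n$-th coordinate of $\Phi$ is bounded in absolute value by $\max_{T_n}|g_n|$.
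\end{lemma}

\begin{proof}
For $\alpha=(n,\sigma)\in\N\times\{-1,1\}$, consider the $L$-Lipschitz function
$$p_\alpha(z)=\max_{x\in T_n}\big(\sigma g_n(x)-L\,d(z,x)\big).$$
It satisfies $p_\alpha(0)\le0$, $p_\alpha\le\max_{T_n}|g_n|$, and $p_\alpha=\sigma g_n$ on $T_n$. If $(m,\sigma)\ne(n,\sigma')$, then $\sigma g_m(x)+\sigma'g_n(y)\le Ld(x,y)$ for $x\in T_m$ and $y\in T_n$. This is the hypothesis when $m\neq n$, and it follows from $\Lip(g_n)\le1$ when $m=n$. By the triangle inequality,
\begin{equation}\label{eq:p}
p_\alpha(z)+p_\beta(z')\le L\,d(z,z')\qquad(\alpha\ne\beta,\ z,z'\in M).
\end{equation}
In particular, at most one $p_\alpha$ is positive at any given point. Define
$$\Phi(z)=\sum_{n,\sigma}\sigma\max\{p_{n,\sigma}(z),0\}\,e_n.$$
If $p_\alpha(z)>0$ and $p_\beta(z')>0$ with $\alpha\ne\beta$, then $\|\Phi(z)-\Phi(z')\|\le Ld(z,z')$ by \eqref{eq:p}. Otherwise at most one term of the sum is involved at $z$ and $z'$, and the same bound holds because that term is $L$-Lipschitz. Finally, if $x\in T_n$, then $p_{n,\sigma}(x)=|g_n(x)|\ge0$ for a suitable $\sigma$. By \eqref{eq:p}, all other $p_\beta(x)$ are non-positive, so $\Phi(x)=g_n(x)e_n$.
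\end{proof}

\begin{ThmB}
Let $M$ be a complete pointed metric space and let $A\subset\F(M)$ be bounded.
\begin{enumerate}
\item We have $\tau(A)\le3\,\ell(A)$.
\item If $A\subset\FS_k(M)$ for some $k$, then $\omega(A)=\chi(A)\le3\,\ell(A)$.
\end{enumerate}
\end{ThmB}

\begin{proof}
\emph{The inequalities involving $\ell(A)$.} We treat both cases together. In case (1), let $\mathcal K$ be the family of compact subsets of $M$ containing $0$, and let $0<c<\tau(A)$. In case (2), let $\mathcal K$ be the family of finite subsets containing $0$, and let $0<c<\chi(A)$. If no such $c$ exists, there is nothing to prove. Fix $0<\ep<\min\{1,c/20\}$.

By \eqref{eq:dist} and \eqref{eq:chi}, for each $E\in\mathcal K$ there are $\mu_E\in A$ and $g_E\in B_{\Lip_0(M)}$ with
$$g_E=0\text{ on }E\qquad\text{and}\qquad\<g_E,\mu_E\>>c.$$
Choose a finitely supported $\gamma_E$ with $\|\gamma_E-\mu_E\|<\ep$, taking $\gamma_E=\mu_E$ in case (2). Let $\U$ be an ultrafilter on $\mathcal K$ which contains $\{E \mid E\supset E_0\}$ for every $E_0\in\mathcal K$. Lemma~\ref{lem:split} provides $K\in\mathcal K$ and $0<r<R$.

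We select $E_1,E_2,\dots$ in $\mathcal K$ by induction, writing the index $n$ in place of $E_n$. At step $n$, put $F_n=\{0\}\cup\bigcup_{m<n}S_m$ and choose $s_n>0$ such that
\begin{equation}\label{eq:sn}
3s_n\le\ep\,d(x,K)\qquad(x\in F_n\setminus K).
\end{equation}
Then choose $E_n\supset K\cup F_n$ with $\nu_n(Z(F_n,s_n))<2\ep$. This is possible because both requirements define members of $\U$. Set
$$P_n=S_n\cap[K]_{s_n},\qquad D_n=S_n\setminus\big(P_n\cup Z(F_n,s_n)\big).$$
We claim that
\begin{equation}\label{eq:near}
|g_m(x)|+|g_n(y)|\le(1+\ep)\,d(x,y)\qquad(m<n,\ x\in S_m,\ y\in P_n).
\end{equation}
Recall that $g_m$ and $g_n$ vanish on $K$. If $x\in K$, the left-hand side equals $|g_n(y)-g_n(x)|\le d(x,y)$. Otherwise, by \eqref{eq:sn}, it is at most
$$d(x,K)+s_n\le(1+\ep)(d(x,K)-s_n)\le(1+\ep)\,d(x,y).$$

We now apply Lemma~\ref{lem:select} to the $\ell_1$-valued maps $G_n=g_ne_n$. Conditions (a) and (b) follow from the definition of $Z(F_n,s_n)$, and (c) holds because $g_n=0$ on $S_m$ for $m<n$. We obtain $\M$ and the sets $D_n'$. After relabelling, we may assume that $\M=\N$. The sets $T_n=P_n\cup D_n'$ contain $0$ and satisfy $\nu_n(S_n\setminus T_n)<3\ep$. By Lemma~\ref{lem:select} and \eqref{eq:near}, they satisfy the hypothesis of Lemma~\ref{lem:ext} with $L=3+\ep$. Let $\Phi$ be the resulting map.

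The map $\Phi-g_ne_n$ is $5$-Lipschitz and vanishes on $T_n$. So \eqref{eq:nu} gives
$$\|\overline\Phi(\mu_n)-\<g_n,\mu_n\>e_n\|\le5\|\mu_n-\gamma_n\|+5\nu_n(S_n\setminus T_n)\le20\ep.$$
The operator $Q$ on $\ell_1$ defined by $Qe_n=\overline\Phi(\mu_n)$ is thus within $20\ep$ of a diagonal operator with entries larger than $c$. Hence it is invertible, with $\|Q^{-1}\|\le(c-20\ep)^{-1}$. The operator $V=Q^{-1}\overline\Phi$ sends $\mu_n$ to $e_n$, and therefore
$$\ell(A)\ge\frac{c-20\ep}{3+\ep}.$$
Letting $\ep\to0$ and taking the supremum over $c$ proves (1) and the inequality in (2).
\medskip

\emph{The equality $\omega(A)=\chi(A)$ in (2).} Let $0<c<\chi(A)$, let $W\subset\F(M)$ be non-empty and weakly compact, and let $\ep\in(0,1)$. By \eqref{eq:easy}, it is enough to show that $\sup_{\gamma\in A}\dist(\gamma,W)\ge(c-4\ep)/(1+\ep)$.

Take $\gamma_E\in A$, $g_E$ and $\U$ as in case (2) above, with the finite set $K$ and the number $r$ given by the second part of Lemma~\ref{lem:split}. By (1) and \eqref{eq:easy}, we have $\tau(W)=0$. So there is a compact set $C\supset K$ with $\dist(w,\F(C))\le\ep$ for all $w\in W$.

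We make a new inductive selection. At step $n$, define $F_n$ as before, choose $0<s_n\le\ep r/4$ satisfying \eqref{eq:sn}, and take a finite set $C_n$ with $0\in C_n\subset C\subset[C_n]_{s_n}$. Then choose
$$E_n\supset K\cup F_n\cup C_n\qquad\text{such that}\qquad S_n\cap[C_n]_r\subset[K]_{s_n}.$$
With $P_n=S_n\cap[K]_{s_n}$, we have
$$|g_n|\le s_n\text{ on }C\cup P_n,\qquad d(S_n\setminus P_n,\,C\cup P_n)\ge r-2s_n\ge r/2.$$
Inequality \eqref{eq:near} still holds, so Lemma~\ref{lem:ext} applies to the sets $P_n$ with $L=1+\ep$. Let $b_n$ be the $n$-th coordinate of the resulting map $\Phi$. Then $b_n$ is $(1+\ep)$-Lipschitz, $b_n=g_n$ on $P_n$, and $|b_n|\le s_n$ on $M$. Since $\overline\Phi(W)$ is norm compact in $\ell_1$,
$$\eta_n:=\sup_{w\in W}|\<b_n,w\>|\longrightarrow0.$$

Define $u_n=b_n$ on $C\cup P_n$ and $u_n=g_n$ on $S_n\setminus P_n$. For $z\in C\cup P_n$ and $y\in S_n\setminus P_n$,
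$$|u_n(z)-u_n(y)|\le|b_n(z)|+|g_n(z)|+d(z,y)\le2s_n+d(z,y)\le(1+\ep)\,d(z,y).$$
So $u_n$ extends to a $(1+\ep)$-Lipschitz function on $M$. It agrees with $g_n$ on $S_n$, and $u_n-b_n$ is a $4$-Lipschitz function vanishing on $C$. Hence, for every $w\in W$,
$$(1+\ep)\|\gamma_n-w\|\ge\<g_n,\gamma_n\>-\<u_n-b_n,w\>-\<b_n,w\>\ge c-4\ep-\eta_n.$$
Letting $n\to\infty$ finishes the proof.
\end{proof}

\section{Complete continuity of Lipschitz operators}

In Theorem C, the functions to be glued no longer vanish on the compact set of Lemma~\ref{lem:split}, so the short molecules near that set need a separate argument. This is the only place where curve-flatness is used. It enters through the following consequence of Bate's work \cite[Lemma 3.4]{Bate}.

\begin{lemma}[{\cite[Section 3.1]{FJLPPQ}}]\label{lem:bate}
Let $K$ be a compact pointed metric space and let $h\in\Lip_0(K)$ be curve-flat. For every finite $F\subset K$ and every $\eta>0$, there are $u\in\Lip_0(K)$ and $t>0$ such that $\Lip(u)\le\Lip(h)$, $|u-h|\le\eta$ on $F$, and $|u(x)-u(y)|\le\eta\,d(x,y)$ whenever $d(x,y)\le t$.
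\end{lemma}

The next lemma is a gliding hump argument over scales, of the kind used in \cite[Theorem 4.6]{Kalton} and \cite{FJLPPQ}.

\begin{lemma}\label{lem:hump}
Let $K$ be a compact pointed metric space, and let $h_n\in\Lip_0(K)$ be curve-flat $2$-Lipschitz functions with $\|h_n\|_\infty\to0$. Let $\mu_n\in\F(K)$ be a finite sum of molecules of length at most $s_n$, with non-negative weights adding up to at most $1$, where $s_n\to0$. Then, for every $\eta>0$, there is $H\in\Lip_0(K)$ such that
$$\Lip(H)\le2+\eta,\qquad\|H\|_\infty\le\eta,\qquad|\<H-h_n,\mu_n\>|\le2\eta\ \text{ for infinitely many }n.$$
\end{lemma}

\begin{proof}
We construct $n_1<n_2<\cdots$, functions $u_j\in\Lip_0(K)$ and numbers $1=t_0>t_1>\cdots$. Given $t_{j-1}$, choose $n_j$ so large that $s_{n_j}\le t_{j-1}$ and $\|h_{n_j}\|_\infty\le2^{-j-1}\eta\,t_{j-1}$. Apply Lemma~\ref{lem:bate} to $h_{n_j}$ and to the endpoints of the molecules of $\mu_{n_j}$, with a small enough parameter, and truncate the resulting function at $\pm\|h_{n_j}\|_\infty$. This gives a $2$-Lipschitz function $u_j$ and a number $t_j>0$ such that
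$$\|u_j\|_\infty\le2^{-j-1}\eta\,t_{j-1},\qquad|\<u_j-h_{n_j},\mu_{n_j}\>|\le\eta,$$
and
\begin{equation}\label{eq:flat}
|u_j(x)-u_j(y)|\le2^{-j}\eta\,d(x,y)
\end{equation}
whenever $d(x,y)\le t_j$. We may take $t_j$ smaller than $t_{j-1}$ and than the lengths of all molecules of $\mu_{n_j}$.

The bound on $\|u_j\|_\infty$ shows that \eqref{eq:flat} also holds when $d(x,y)>t_{j-1}$. It can thus fail only when $d(x,y)\in(t_j,t_{j-1}]$, and these intervals are pairwise disjoint. Hence $H=\sum_ju_j$ satisfies $\Lip(H)\le2+\eta$ and $\|H\|_\infty\le\eta$. The molecules of $\mu_{n_j}$ have their lengths in $(t_j,t_{j-1}]$, so $|\<H-u_j,\mu_{n_j}\>|\le\eta$. The conclusion follows for $n=n_j$.
\end{proof}

\begin{ThmC}
Let $M$ be a complete pointed metric space and let $(\gamma_n)_n$ be a bounded sequence in $\F(M)$.
\begin{enumerate}
\item If $f:M\to N$ is base point-preserving and curve-flat, then
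$$\ca(\widehat f\gamma_n)\le3\Lip(f)\ca_w(\gamma_n).$$
In particular, $\F(M)$ is $3$-Schur whenever $M$ is purely $1$-unrectifiable.
\item If $(\gamma_n)_n\subset\FS_k(M)$ for some $k$, then $\ca(\gamma_n)\le3\ca_w(\gamma_n)$.
\end{enumerate}
\end{ThmC}

\begin{proof}
In case (1), we rescale the metric of $N$ so that $\Lip(f)\le1$ and prove the estimate with constant $3$. In case (2), let $f$ be the identity of $M$. It suffices to show that every sequence as in the statement satisfies
\begin{equation}\label{eq:goal}
\limsup_n\|\widehat f\gamma_n\|\le3\sup_{G\in B_{\Lip_0(M)}}\limsup_n\<G,\gamma_n\>.
\end{equation}
Indeed, choose $i_n,j_n\ge n$ with $\|\widehat f(\gamma_{i_n}-\gamma_{j_n})\|\to\ca(\widehat f\gamma_n)$. In case (2) these differences lie in $\FS_{2k}(M)$. When \eqref{eq:goal} is applied to them, its right-hand side is at most $3\ca_w(\gamma_n)$.

To prove \eqref{eq:goal}, we may assume that the $\gamma_n$ are finitely supported, that $\|\gamma_n\|\le1$, and that $\|\widehat f\gamma_n\|$ converges to some $c$. Choose $v_n\in B_{\Lip_0(N)}$ with $\<v_n,\widehat f\gamma_n\>=\|\widehat f\gamma_n\|$. Let $\U$ be a free ultrafilter on $\N$, let $v$ be the pointwise limit of $(v_n)_n$ along $\U$, and put
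$$g_n=v_n\circ f,\qquad g=v\circ f,\qquad h_n=g_n-g.$$
The functions $h_n$ are $2$-Lipschitz. Along $\U$ they tend to $0$ pointwise, hence uniformly on compact sets.
\smallskip

\emph{Splitting the supports.} Fix $\ep\in(0,1)$ and take $K,r,R$ from Lemma~\ref{lem:split}, with $K$ finite in case (2). For an interval $I\subset(0,\infty)$, let $\alpha_n(I)$ be the total weight of the molecules of $\gamma_n$ whose length lies in $I$. The function $t\mapsto\lim_\U\alpha_n((t,\infty))$ is bounded and monotone. So, decreasing $r$, we may assume that $r\le1$ and that $\lim_\U\alpha_n((s,r])<\ep$ for all $s\in(0,r)$.

Let $F_0\ni0$ be a finite set with $K\subset[F_0]_{r/4}$, and let $s_n=2^{-n-3}\ep r$. We choose a subsequence inductively and relabel it so that, with $F_n=F_0\cup\bigcup_{m<n}S_m$,
$$\nu_n(Z(F_n,s_n))<2\ep,\qquad\alpha_n((s_n,r])<\ep,\qquad|h_n|\le s_n\text{ on }K\cup F_n.$$
This is possible because, at each step, the admissible indices form a member of $\U$. Put
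$$P_n=S_n\cap[K]_{s_n},\qquad D_n=S_n\setminus\big(P_n\cup Z(F_n,s_n)\big),\qquad K'=K\cup\bigcup_nP_n.$$
The set $K'$ is compact, since each $P_n$ is finite and $s_n\to0$. Moreover,
\begin{equation}\label{eq:Kprime}
d(D_n,K')\ge r/2\qquad\text{and}\qquad|h_n|\le3s_n\text{ on }K'.
\end{equation}
The first inequality holds because $D_n$ is disjoint from $[F_0]_r$ and $K'\subset[K]_{s_1}$. The second holds because each point of $K'$ lies in $F_n$ or in $[K]_{s_n}$.

Apply Lemma~\ref{lem:select} with $G_n=g_n$. Conditions (a) and (b) follow from the definition of $Z(F_n,s_n)$, and (c) follows from $|h_n|\le s_n\le\ep r/16$ on $F_n$. We obtain $\M$ and the sets $D'_n$.
\smallskip

\emph{Gluing.} Let $\mu_n\in\F(K')$ be the part of the representation of $\gamma_n$ formed by the molecules which have both endpoints in $P_n$ and length at most $s_n$. The functions $h_n$ are curve-flat on $K'$. In case (1) this is because $h_n=(v_n-v)\circ f$, and in case (2) it is because $K'$ is countable. Apply Lemma~\ref{lem:hump} to $(h_n,\mu_n)_{n\in\M}$ on $K'$, with $\eta=\ep r/4$, to obtain $H\in\Lip_0(K')$. The sets $K'$ and $D'_n$, $n\in\M$, are pairwise disjoint, so we may define
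$$G=g+H\ \text{ on }K',\qquad G=g_n\ \text{ on }D_n'\quad(n\in\M).$$
By \eqref{eq:Kprime}, for every $n$,
\begin{equation}\label{eq:close}
|G-g_n|=|H-h_n|\le\eta+3s_n\le\ep r/2\qquad\text{on }K'.
\end{equation}
The function $G$ is $(3+\ep)$-Lipschitz on $K'$ by the choice of $H$, and on $\bigcup_{n\in\M}D_n'$ by Lemma~\ref{lem:select}. For $z\in K'$ and $y\in D_n'$, \eqref{eq:Kprime} and \eqref{eq:close} give
$$|G(z)-G(y)|\le\ep r/2+d(z,y)\le(1+\ep)\,d(z,y).$$
Hence $G$ extends to a $(3+\ep)$-Lipschitz element of $\Lip_0(M)$.
\smallskip

\emph{The final estimate.} Let $n\in\M$ be one of the infinitely many indices for which $|\<H-h_n,\mu_n\>|\le2\eta$. To bound $|\<G-g_n,\gamma_n\>|$, we sort the molecules of $\gamma_n$ into three groups.
\begin{enumerate}[(i),leftmargin=*,itemsep=3pt]
\item Those with an endpoint outside $P_n\cup D_n'$, or with length in $(s_n,r]$. Their total weight is less than $4\ep$. Since $\Lip(G-g_n)\le5$, they contribute at most $20\ep$.
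\item The remaining ones of length greater than $r$. We have $|G-g_n|\le\ep r/2$ at both endpoints, so they contribute at most $\ep$.
\item The remaining ones of length at most $s_n$. By \eqref{eq:Kprime}, their endpoints lie both in $D_n'$ or both in $P_n$. Those of the first kind contribute $0$. Those of the second kind make up $\mu_n$ and contribute $|\<H-h_n,\mu_n\>|\le\ep$.
\end{enumerate}
Since $\<g_n,\gamma_n\>\to c$, we obtain $\limsup_n\<G,\gamma_n\>\ge c-22\ep$. The supremum in \eqref{eq:goal} is therefore at least $(c-22\ep)/(3+\ep)$, and we conclude by letting $\ep\to0$.
\end{proof}

Combining Theorem C with \cite[Theorem C]{AGPP}, we get the following statement. It covers in particular complete discrete spaces and snowflakes of Banach spaces, the two test cases raised in \cite[Question 1.3]{CK}.

\begin{corollary}
A Lipschitz-free space has the Schur property if and only if it is $3$-Schur.
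\end{corollary}

\begin{thebibliography}{99}

\bibitem{ACP} A. Abbar, C. Coine and C. Petitjean, \emph{Compact and weakly compact Lipschitz operators}, arXiv:2110.03231.

\bibitem{ACP2} A. Abbar, C. Coine and C. Petitjean, \emph{A pre-adjoint approach on weighted composition operators between spaces of Lipschitz functions}, arXiv:2304.12173.

\bibitem{AK} F. Albiac and N. J. Kalton, \emph{Lipschitz structure of quasi-Banach spaces}, Israel J. Math. \textbf{170} (2009).

\bibitem{AGPP} R. J. Aliaga, C. Gartland, C. Petitjean and A. Proch\'azka, \emph{Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem{ANPP} R. J. Aliaga, C. No\^us, C. Petitjean and A. Proch\'azka, \emph{Compact reduction in Lipschitz-free spaces}, Studia Math. \textbf{260} (2021).

\bibitem{APQ} R. J. Aliaga, E. Perneck\'a and A. Quero, \emph{Pe{\l}czy\'nski's property $(V^*)$ in Lipschitz-free spaces}, arXiv:2411.15107.

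\bibitem{AT} K. Astala and H.-O. Tylli, \emph{On the bounded compact approximation property and measures of noncompactness}, J. Funct. Anal. \textbf{70} (1987).

\bibitem{Bate} D. Bate, \emph{Purely unrectifiable metric spaces and perturbations of Lipschitz functions}, Acta Math. \textbf{224} (2020).

\bibitem{CJ} M. G. Cabrera-Padilla and A. Jim\'enez-Vargas, \emph{A new approach on Lipschitz compact operators}, Topology Appl. \textbf{203} (2016).

\bibitem{CK} M. C\'uth and O. F. K. Kalenda, \emph{Lipschitz-free spaces over uniformly discrete metric spaces are $3$-Schur}, arXiv:2604.01875.

\bibitem{FJLPPQ} G. Flores, M. Jung, G. Lancien, C. Petitjean, A. Proch\'azka and A. Quilis, \emph{On curve-flat Lipschitz functions and their linearizations}, arXiv:2411.08369.

\bibitem{GK} G. Godefroy and N. J. Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. \textbf{159} (2003).

\bibitem{JV} A. Jim\'enez-Vargas and M. Villegas-Vallecillos, \emph{Compact composition operators on noncompact Lipschitz spaces}, J. Math. Anal. Appl. \textbf{398} (2013).

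\bibitem{Kalenda} O. F. K. Kalenda, \emph{Quantitative Schur property and measures of weak non-compactness}, arXiv:2505.12893.

\bibitem{KS} O. F. K. Kalenda and J. Spurn\'y, \emph{On a difference between quantitative weak sequential completeness and the quantitative Schur property}, Proc. Amer. Math. Soc. \textbf{140} (2012).

\bibitem{Kalton} N. J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. \textbf{55} (2004).

\bibitem{KamSch} H. Kamowitz and S. Scheinberg, \emph{Some properties of endomorphisms of Lipschitz algebras}, Studia Math. \textbf{96} (1990).

\bibitem{Lemay} M. Lemay, \emph{Equivalences between certain properties of weighted Lipschitz operators}, arXiv:2601.19355.

\bibitem{Sz} A. Szankowski, \emph{Subspaces without the approximation property}, Israel J. Math. \textbf{30} (1978).

\bibitem{Weaver} N. Weaver, \emph{Lipschitz algebras}, 2nd ed., World Scientific, 2018.

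\end{thebibliography}

\end{document}
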